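\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\Qbb{\mathbb{Q}}
\newcommand\Rbb{\mathbb{R}}
\newcommand\Zbb{\mathbb{Z}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}

\title[A short proof of the Lodha--Moore theorem]
{A short proof that the Lodha--Moore group is nonamenable and finitely presented}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Lodha and Moore found a group of piecewise projective homeomorphisms of $\Rbb$ which is
nonamenable and finitely presented.
We give short proofs of both properties, based on reducing integer matrices of
determinant $2$ modulo $2$.
The argument yields a presentation with three generators and nine relations, and assumes
only standard facts about Farey fractions and Thompson's group $F$.
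\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{amenable} when its subsets can be measured by a finitely additive
probability measure which is unchanged by translations.
A nonabelian free subgroup rules this out, and the von Neumann--Day problem asked whether
that is the only obstruction.
Ol'shanskii showed that it is not \cite{Olsh}, and the first finitely presented
counterexample is due to Ol'shanskii and Sapir \cite{OlshSap}.
Much more concrete counterexamples appeared when Monod \cite{Monod} proved that the group of
piecewise projective homeomorphisms of $\Rbb$ is nonamenable and has no nonabelian free
subgroup.

Inside Monod's group, Lodha and Moore \cite{LM} singled out the subgroup $G_0$ generated by
$a(t)=t+1$ and
\[
b(t)=
\begin{cases}
 t&\text{ if }t\leq 0\\
 \frac{t}{1-t}&\text{ if }0\leq t\leq \frac{1}{2}\\
 3-\frac{1}{t}&\text{ if }\frac{1}{2}\leq t\leq 1\\
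 t+1&\text{ if }1\leq t
\end{cases}
\qquad
c(t)=
\begin{cases}
 \frac{2t}{1+t}&\text{ if }0\leq t\leq 1\\
 t&\text{ otherwise.}
\end{cases}
\]
Our purpose is to give a simpler proof of their main theorem.

\begin{thm}[Lodha--Moore]\label{main}
The group $G_0$ is nonamenable and finitely presented.
It has a presentation with $3$ generators and $9$ relations.
\end{thm}

The proof of finite presentability in \cite{LM} codes real numbers by binary sequences,
rewrites words into standard forms, expands these along a well-founded ordering, and then
analyzes cancellations in a composition of transducers.
Lodha \cite{Lodha} and Farley \cite{Farley} later proved the stronger statement that the
group is of type $F_\infty$, using actions on contractible complexes; both build on the
rewriting methods of \cite{LM}.
We keep the relations of \cite{LM}, up to changes of convention, but prove their
sufficiency in another way.
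Given a word, we cut the line once, at every point which the word ever carries to a
breakpoint.
On each piece the word becomes a product of integer matrices of determinant $1$ or $2$.
If such a product is scalar, then reduction modulo $2$ finds two neighboring factors which
can be merged.
This last fact is a matrix form of the classical theorem that the Bruhat--Tits graph of
$\PGL_2(\Qbb_2)$ is a tree \cite[Ch.~II, \S1]{Serre}; its proof takes a few lines and is
included.

Nonamenability is obtained in \cite{LM}, as in \cite{Monod}, from a theorem of Carri\`ere and
Ghys on measured equivalence relations \cite{CarGhys}.
Monod \cite{Monod2} later avoided that theorem by letting the projective pieces act on
measures on the $p$-adic projective line and using that $\SL_2(\Zbb[1/p])$ is a lattice in
$\SL_2(\Rbb)\times\SL_2(\Qbb_p)$.
Our argument is closest to this one.
It borrows the action of the pieces on a second projective line from \cite{Monod2}, and from
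\cite{CarGhys} the idea of playing a finite measure against a paradoxical action.
In place of the lattice it uses the single elliptic map $t\mapsto 1-2/t$.
The subgroup $\langle a,b\rangle$, which is Thompson's group $F$, has recently been shown to
be nonamenable itself \cite{OpenAI} (see also \cite{KimLodha}).
We do not use that result.

Section \ref{prelim} collects the facts we need about Farey intervals and matrices, and ends
with the proof of nonamenability.
Section \ref{presentation} describes the presentation, and Section \ref{sufficient} shows
that its relations suffice.

\section{Preliminaries}\label{prelim}

Maps act on the left, so $fg$ means ``first $g$, then $f$.''
An \emph{interval} is a set $[r,s]$ with $r<s$ rational.
Two intervals \emph{overlap} if their interiors meet, and a \emph{partition} of an interval
is a finite family of nonoverlapping intervals whose union it is.
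The \emph{pole} of a M\"obius map is the point which it sends to $\infty$.
A M\"obius map is \emph{modular} if it is given by a matrix in $\SL_2(\Zbb)$, and a function
is \emph{modular on $I$} if it agrees on $I$ with a single modular map.
Elements of $G_0$ are piecewise M\"obius, with rational coefficients and finitely many
breakpoints, all rational.

A \emph{Farey interval} is an interval $J=[p/q,r/s]$, where $p,q,r,s$ are integers with
$q,s>0$ and $qr-ps=1$.
To \emph{halve} $J$ is to cut it at its \emph{mediant} $(p+r)/(q+s)$.
The left and right halves are Farey intervals, denoted $J0$ and $J1$.
There is a unique modular map $h_J$ taking $[0,1]$ onto $J$.
A modular map with no pole in $J$ takes $J$ onto a Farey interval and halves onto halves.
The Farey intervals are exactly those obtained from the intervals $[n,n+1]$, $n\in\Zbb$, by
repeated halving, and every rational is an endpoint of one \cite[\S4.5]{GKP}.
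Hence every interval has a \emph{Farey partition}, that is, a partition into Farey intervals,
and any two Farey partitions of an interval can be made equal by repeatedly halving pieces.

Let $F$ be the group of increasing homeomorphisms of $\Rbb$ which are piecewise modular with
finitely many breakpoints, all rational.
As Thurston observed, matching the Farey subdivision of $[-\infty,\infty]$ with the dyadic
subdivision of $[0,1]$ identifies $F$ with Thompson's group, and $a,b$ with its standard
generators (see \cite[\S7]{CFP} and \cite{Imbert}).
We will use two standard consequences \cite[\S\S1--4]{CFP}:
\begin{itemize}
\item $F$ is generated by $a$ and $b$, subject to two relations;
\item the elements of $F$ which are the identity on $[0,1]$ form a copy of $F\times F$, with
one factor on each side of $[0,1]$; in particular this subgroup has four generators.
\end{itemize}

\begin{lem}\label{extend}
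A strictly increasing map which is defined on a finite union of intervals, and is modular on
each of them, extends to an element of $F$.
\end{lem}

\begin{proof}
Extend it by the identity far to the left and far to the right.
It remains to map finitely many intervals onto prescribed intervals.
Any two intervals have Farey partitions with equally many pieces, and corresponding pieces
$J$ and $K$ are matched by $h_Kh_J^{-1}$.
\end{proof}

The \emph{color} of a fraction $p/q$ in lowest terms, including $\infty=1/0$, is the column
vector $(p,q)$ modulo $2$.
There are three colors, those of $0$, $1$ and $\infty$, and the modular maps permute them
transitively.
The two endpoints and the mediant of a Farey interval have three different colors.

A \emph{doubling} is a M\"obius map given by an integer matrix of determinant $2$.
This matrix is unique up to sign and has rank one modulo $2$.
Its kernel modulo $2$ therefore contains exactly one color, which we call the \emph{color} of
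the doubling.
The inverse of a doubling is the doubling given by the adjugate matrix.
If $\delta$ is a doubling of color $\chi$ and $h,h'$ are modular, then $h'\delta h^{-1}$ is a
doubling of color $h\chi$.
The basic examples are
\[
\kappa(t)=\frac{2t}{t+1}\qquad\text{and}\qquad \kappa^{-1}(t)=\frac{t}{2-t},
\]
the restrictions of $c$ and $c^{-1}$ to $[0,1]$.
They have the colors of $1$ and of $0$ respectively.

\begin{lem}\label{parity}
\begin{enumerate}
\item[(a)] Doublings $\delta$ and $\delta'$ have the same color if and only if
$\delta'\delta^{-1}$ is modular.
\item[(b)] If a nonempty product of doublings $\delta_n\cdots\delta_1$ is modular, then
$\delta_{i+1}\delta_i$ is modular for some $i<n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ be a product of $n\geq1$ integer matrices of determinant $2$.
If $A$ gives a modular map, then $A=kB$ with $B\in\SL_2(\Zbb)$.
Here $k$ is an integer, because the entries of $B$ are coprime, and $k^2=2^n$.
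So $A\equiv0\pmod 2$.
When $n=2$ the converse also holds, since then $A/2\in\SL_2(\Zbb)$.

Now (b) follows, because a product of rank one matrices can vanish only if the product of two
consecutive ones does (write each as a column times a row).
For (a), let $D$ and $D'$ be the matrices of $\delta$ and $\delta'$, and let $D^*$ be the
adjugate of $D$.
Modulo $2$ we have $DD^*=0$, so the image of $D^*$ is the kernel of $D$.
Thus $D'D^*=0$ modulo $2$ exactly when $D$ and $D'$ have the same kernel.
\end{proof}

\begin{lem}\label{local}
Let $\gamma$ be a modular map or a doubling, with no pole in the interval $I$.
Then $I$ has a partition on each piece of which $\gamma$ agrees with an element of $G_0$.
\end{lem}

\begin{proof}
For modular $\gamma$ this is Lemma \ref{extend}.
If $\gamma$ is a doubling, take a Farey partition of $I$ and halve each piece whose mediant
has the color of $\gamma$.
Every piece $J$ now has an endpoint of that color, so $\gamma h_J$ has the color of
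$\kappa$ or of $\kappa^{-1}$.
By Lemma \ref{parity}(a), $\gamma=h\kappa^{\pm1}h_J^{-1}$ for a modular $h$, which has no
pole in $[0,1]$.
Extending $h$ and $h_J$ from $[0,1]$ to $f,g\in F$, we get $\gamma=fc^{\pm1}g^{-1}$ on $J$.
\end{proof}

This is already enough for the first half of Theorem \ref{main}.

\begin{thm}\label{nonamen}
The group $G_0$ is nonamenable.
\end{thm}

\begin{proof}
Suppose that $m$ is a right invariant finitely additive probability measure on $G_0$.
For $g\in G_0$ and irrational $t$, let $p_g(t)\in\Qbb\cup\{\infty\}$ be the pole of the
M\"obius map which agrees with $g$ near $t$; this is a step function of $t$.
For a finite nonatomic Borel measure $\mu$ on $\Rbb$ and a set
$A\subseteq\Qbb\cup\{\infty\}$, put
\[
\langle\mu,A\rangle=\int_{G_0}\mu\{t:p_g(t)\in A\}\,dm(g).
\]
This is finitely additive and monotone in each variable, and
$\langle\mu,\Qbb\cup\{\infty\}\rangle=\mu(\Rbb)$.
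We claim that if $\gamma$ is modular or a doubling, then
\begin{equation}\tag{$*$}\label{inv}
\langle\gamma_*\mu,\gamma A\rangle=\langle\mu,A\rangle.
\end{equation}
By Lemma \ref{local}, after discarding arbitrarily little mass near $\infty$ and near the
pole of $\gamma$, it is enough to treat a measure $\mu$ carried by an interval $I$ on which
$\gamma$ agrees with some $k\in G_0$.
For irrational $t\in I$ we have $p_{gk}(t)=\gamma^{-1}p_g(\gamma t)$, and so
\[
\mu\{t:p_{gk}(t)\in A\}=(\gamma_*\mu)\{t:p_g(t)\in\gamma A\}.
\]
Integrating over $g$ and using the invariance of $m$ gives \eqref{inv}.

Now consider the doubling $\epsilon(t)=1-2/t$ and the finite measure $\mu=dt/Q(t)$, where
$Q(t)=t^2-t+2$.
Since $Q(\epsilon(t))=2Q(t)/t^2=\epsilon'(t)Q(t)$, we have $\epsilon_*\mu=\mu$.
Let $A_0$, $A_1$ and $A_\infty$ be the sets of points with the colors of $0$, $1$ and
$\infty$.
If $p$ is odd, then $\epsilon(p/q)=(p-2q)/p$ is a ratio of odd numbers, so
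$\epsilon(A_1\cup A_\infty)\subseteq A_1$.
By \eqref{inv},
\[
\langle\mu,A_1\rangle+\langle\mu,A_\infty\rangle
=\langle\mu,\epsilon(A_1\cup A_\infty)\rangle\leq\langle\mu,A_1\rangle,
\]
and therefore $\langle\mu,A_\infty\rangle=0$.

If $h$ is modular, then the density of $h_*\mu$ is again the reciprocal of a quadratic
polynomial without real roots, so $h_*\mu\leq C\mu$ for some integer $C$.
Hence
\[
\langle\mu,h^{-1}A_\infty\rangle=\langle h_*\mu,A_\infty\rangle
\leq C\langle\mu,A_\infty\rangle=0.
\]
Each of $A_0$, $A_1$ and $A_\infty$ has the form $h^{-1}A_\infty$.
Adding over the three gives $\mu(\Rbb)=0$, a contradiction.
\end{proof}

\section{The presentation}\label{presentation}

For each Farey interval $J$, fix $f_J\in F$ which agrees with $h_J$ on $[0,1]$, and let
$c_J=f_Jcf_J^{-1}$.
This map is the identity outside $J$ and equals $h_J\kappa h_J^{-1}$ on $J$.
Thus, on $J$, \emph{$c_J$ is a doubling with the color of the right endpoint of $J$, and
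$c_J^{-1}$ is a doubling with the color of the left endpoint.}

Since $1/3$ and $1$ have the same color, the three factors of
$c_{[0,1/3]}\,c_{[1/3,1/2]}^{-1}\,c_{[1/2,1]}$ all have the color of $\kappa$.
By Lemma \ref{parity}(a),
\[
c=x\,c_{[0,1/3]}\,c_{[1/3,1/2]}^{-1}\,c_{[1/2,1]}
\]
for an element $x\in F$ which is modular on each of these three intervals.
Like $c$, it maps them onto $[0,1/2]$, $[1/2,2/3]$ and $[2/3,1]$.

Let $y$ be a new letter and write $y_J=f_Jyf_J^{-1}$.
Define $\Gamma$ to be the quotient of the free product $F*\langle y\rangle$ by the following
relations:
\begin{enumerate}
\item\label{fix} $y$ commutes with every element of $F$ which is the identity on $[0,1]$;
\item\label{comm} $y$ commutes with $aya^{-1}$ and with $a^2ya^{-2}$;
\item\label{split} $y=x\,y_{[0,1/3]}\,y_{[1/3,1/2]}^{-1}\,y_{[1/2,1]}$.
\end{enumerate}
It is enough to impose (\ref{fix}) for four elements of $F$.
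So $\Gamma$ has a presentation with generators $a,b,y$ and $2+4+2+1=9$ relations.

The relations hold with $c$ in place of $y$: we have just checked (\ref{split}), and the
others concern maps with disjoint supports.
Hence there is a surjection $\pi:\Gamma\to G_0$ which sends $y$ to $c$ and is the identity on
$F$.
We regard $F$ as a subgroup of $\Gamma$, and let $\Gamma$ act on $\Rbb$ through $\pi$.
The second half of Theorem \ref{main} follows from the next statement, which is proved in
Section \ref{sufficient}.

\begin{thm}\label{iso}
The map $\pi:\Gamma\to G_0$ is an isomorphism.
\end{thm}

We first transport the relations to arbitrary intervals.
For an interval $I$, let $\Gamma_I$ be the subgroup of $\Gamma$ generated by the elements
$fyf^{-1}$ with $f\in F$ and $f[0,1]\subseteq I$.
It acts trivially outside $I$, it contains $y_J$ whenever $J\subseteq I$, and
$f\Gamma_If^{-1}=\Gamma_{fI}$ for all $f\in F$.

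\begin{lem}\label{rels}
Let $J$ be a Farey interval.
The following hold in $\Gamma$.
\begin{enumerate}
\item[(a)] $y_{[0,1]}=y$, and $fy_Jf^{-1}=y_{fJ}$ if $f\in F$ is modular on $J$.
\item[(b)] If the intervals $I$ and $I'$ do not overlap, then every element of $\Gamma_I$
commutes with every element of $\Gamma_{I'}$.
\item[(c)] $y_J\in F\,y_{J00}\,y_{J01}^{-1}\,y_{J1}$ and
$y_J^{-1}\in F\,y_{J0}^{-1}\,y_{J10}\,y_{J11}^{-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{fix}), the element $fyf^{-1}$ depends only on the restriction of $f\in F$ to
$[0,1]$.
This gives (a).

For (b), we must show that $fyf^{-1}$ and $gyg^{-1}$ commute when $f,g\in F$ and
$f(1)\leq g(0)$.
Put $k=1$ if $f(1)=g(0)$, and $k=2$ otherwise.
Lemma \ref{extend} provides $d\in F$ which agrees with $f$ on $[0,1]$ and with $ga^{-k}$ on
$[k,k+1]$.
Our two elements are the conjugates of $y$ and $a^kya^{-k}$ by $d$, so they commute by
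(\ref{comm}).

When $J=[0,1]$, the first part of (c) is (\ref{split}).
Inverting (\ref{split}) and moving $x^{-1}$ to the left by means of (a) and (b) gives
$y^{-1}=x^{-1}\,y_{[0,1/2]}^{-1}\,y_{[1/2,2/3]}\,y_{[2/3,1]}^{-1}$, which is the second part.
For general $J$, conjugate by $f_J$ and use (a).
\end{proof}

\section{Sufficiency of the relations}\label{sufficient}

The proof of Theorem \ref{iso} has three stages.
We first lift a doubling on an interval to $\Gamma$, uniquely up to a factor from $F$.
We then show that a product of such lifts collapses into $F$ if the product of the doublings
is modular.
Finally, we cut an arbitrary element of $\Gamma$ into products of this kind, one for each
piece of a partition.

Say that $y_J$ has the color of the right endpoint of $J$, and that $y_J^{-1}$ has the color
of the left endpoint.
These are the colors of the doublings by which they act on $J$.

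\begin{defn}
A \emph{layer of color $\chi$} on an interval $I$ is a product
$\prod_{J\in P}y_J^{\pm1}$, where $P$ is a Farey partition of $I$ and every factor has color
$\chi$.
\end{defn}

By Lemma \ref{rels}(b) the order of the factors is immaterial.
A layer on $I$ belongs to $\Gamma_I$.

\begin{lem}\label{layer}
Every interval carries a layer of every color.
If $\ell$ and $\ell'$ are layers of the same color on the same interval, then
$F\ell=F\ell'$.
\end{lem}

\begin{proof}
Fix a color $\chi$.
For a Farey interval $J$, put
\[
\lambda(J)=
\begin{cases}
y_J&\text{ if the right endpoint of $J$ has color $\chi$}\\
y_J^{-1}&\text{ if the left endpoint of $J$ has color $\chi$}\\
y_{J0}\,y_{J1}^{-1}&\text{ if the mediant of $J$ has color $\chi$.}
\end{cases}
\]
The layers of color $\chi$ on $I$ are exactly the products $\prod_{J\in P}\lambda(J)$ over
Farey partitions $P$ of $I$.
In particular they exist.

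Next, $\lambda(J)\in F\lambda(J0)\lambda(J1)$.
Indeed, in the first case the mediant of $J0$ has color $\chi$, and in the second case the
mediant of $J1$ does, so that these two cases are the two parts of Lemma \ref{rels}(c).
In the third case $\lambda(J)=\lambda(J0)\lambda(J1)$.
Since any factor can be written first, the coset $F\prod_{J\in P}\lambda(J)$ does not change
when a piece of $P$ is halved.
It is therefore independent of $P$.
\end{proof}

\begin{defn}
A \emph{step} on $I$ is an element $u\in\Gamma$ which acts on $I$ as a single M\"obius map,
and which either lies in $F$ or equals $f\ell$ for some $f\in F$ and some layer $\ell$ on
$I$.
In the second case the step is \emph{proper}.
A \emph{chain} on $I$ is a product $u_n\cdots u_1$, with $n\geq1$, in which each $u_i$ is a
step on $u_{i-1}\cdots u_1I$.
\end{defn}

\begin{lem}\label{step}
A proper step $u=f\ell$ on $I$ acts on $I$ as a doubling with the color of $\ell$, and
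$u^{-1}$ is a proper step on $uI$.
\end{lem}

\begin{proof}
Write $\ell=\prod_{J\in P}y_J^{e_J}$, and let $\delta$ be the M\"obius map by which $u$ acts
on $I$.
Each $J\in P$ is mapped onto itself by $\ell$, so $f=u\ell^{-1}$ acts on $J$ as a single
M\"obius map.
As $f\in F$, this map is modular.
Hence $\delta$ is a doubling with the color of $\ell$.
Moreover, by Lemma \ref{rels}(a),
\[
u^{-1}=f^{-1}\prod_{J\in P}y_{fJ}^{-e_J},
\]
and the intervals $fJ=uJ$ form a Farey partition of $uI$.
On $fJ$, the factor $y_{fJ}^{-e_J}$ acts as $fu^{-1}$, that is, as $\delta^{-1}$ followed by
a modular map.
So all the factors have the color of $\delta^{-1}$, and their product is a layer.
\end{proof}

\begin{lem}\label{chain}
A chain on $I$ which is modular on $I$ belongs to $F$.
\end{lem}

\begin{proof}
We use induction on the length $n$ of the chain $u_n\cdots u_1$.
If $u_1\in F$, then either $n=1$ and we are done, or we apply the induction hypothesis to
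the chain $u_n\cdots u_2$ on $u_1I$.
If $u_i\in F$ for some $i>1$, then $u_iu_{i-1}$ is a single step, and the chain can be
shortened.

Otherwise every $u_i$ is proper and acts on its interval as a doubling $\delta_i$.
By Lemma \ref{parity}(b), some $\delta_{i+1}\delta_i$ is modular, so $\delta_{i+1}$ and
$\delta_i^{-1}$ have the same color.
By Lemma \ref{step}, $u_{i+1}$ and $u_i^{-1}$ are proper steps on the same interval whose
layers have the same color.
Lemma \ref{layer} gives $u_{i+1}\in Fu_i^{-1}$.
Thus $u_{i+1}u_i$ lies in $F$ and is a single step, and again the chain can be shortened.
\end{proof}

\begin{lem}\label{cut}
Every $w\in\Gamma$ can be written as $f\prod_{I\in P}v_I$, where $f\in F$, $P$ is a partition
of an interval, and for each $I\in P$ the element $v_I$ lies in $\Gamma_I$ and $fv_I$ is a
chain on $I$.
\end{lem}

\begin{proof}
Write $w=s_n\cdots s_1$ with $n\geq1$ and $s_i\in F\cup\{y,y^{-1}\}$, and put
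$w_i=s_i\cdots s_1$ and $w_0=1$.
Choose a finite set $B\subseteq\Qbb$ such that, for each $i<n$, the set $w_iB$ contains $0$,
$1$ and the breakpoints of $s_{i+1}$.
Let $P$ consist of the intervals between consecutive points of $B$.
We show by induction that each $w_i$ has the required form for this $P$.
For $i=0$, take $f$ and all $v_I$ to be $1$.

Suppose that $w_i=f\prod_Iv_I$ has the required form, and let $s=s_{i+1}$.
Note that $w_iI=fv_II=fI$ for each $I\in P$.
We claim that
\[
s=g\prod_{I\in P}\ell_I,
\]
where $g\in F$ and each $\ell_I$ is either $1$ or a layer on $fI$.
This is trivial if $s\in F$.
If $s=y^{\pm1}$, then $s$ is a layer on $[0,1]$, and some of the intervals $fI$ form a
partition of $[0,1]$.
On each of those choose a layer $\ell_I$ with the color of $s$, and set the other $\ell_I$
equal to $1$.
Then $\prod_I\ell_I$ is a layer on $[0,1]$ with the color of $s$, and the claim follows from
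Lemma \ref{layer}.

On $fI$, the element $g\ell_I$ acts as $s$, which has no breakpoint in the interior of $fI$.
So $g\ell_I$ is a step on $fI$.
Put $f'=gf$ and $v_I'=(f^{-1}\ell_If)v_I\in\Gamma_I$.
Then $w_{i+1}=f'\prod_Iv_I'$ by Lemma \ref{rels}(b), and $f'v_I'=(g\ell_I)(fv_I)$ is a chain
on $I$.
\end{proof}

We can now prove Theorem \ref{iso}.
Let $w\in\Gamma$ act trivially on $\Rbb$, and write $w=f\prod_Iv_I$ as in Lemma \ref{cut}.
On $I$, the chain $fv_I$ acts as $w$ does, namely as the identity.
By Lemma \ref{chain} it belongs to $F$.
Hence every $v_I$ belongs to $F$, and so does $w$.
Since $\pi$ is injective on $F$, we conclude that $w=1$.
Together with Theorem \ref{nonamen}, this completes the proof of Theorem \ref{main}. \qed

\end{document}
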